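# Bounded-Alternation Sentences are in a Fixed Level of the Counting Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews, Garg, and Schost placed Hilbert's Nullstellensatz in the counting hierarchy. We show that in every fixed positive characteristic it lies in $\mathsf P^{\mathsf{PP}^{\mathsf{PP}}}$, and that the same class decides first-order sentences over the algebraic closure with any constant number of quantifier alternations. In characteristic zero, and even over the reals, we show that all constant-alternation fragments lie in one level of the counting hierarchy. The best previous bound over the reals spent nine levels per alternation. The main step is the construction of finite test sets whose descriptions have constant depth, independent of the number of alternations.

## 1 Introduction

### 1.1 Background

Do given polynomials over a field $\mathbb F$ have a common zero in $\overline{\mathbb F}$? This problem, $\mathsf{HN}$, is $\mathsf{NP}$-hard, and for decades the best upper bound valid in all characteristics was $\mathsf{PSPACE}$ [Ier89]. Andrews, Garg, and Schost [AGS26] lowered this to the counting hierarchy, the union $\mathsf{CH}$ of the classes $\mathsf C_0\mathsf P=\mathsf P$ and $\mathsf C_{k+1}\mathsf P=\mathsf{PP}^{\mathsf C_k\mathsf P}$. They did not specify a level. Approximate satisfiability and further geometric problems have since been placed in $\mathsf{CH}$ [BSTW26, AGOS26].

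More is known about $\mathsf{HN}$ in characteristic zero. Koiran [Koi96] put it in $\mathsf{AM}$ under the Generalized Riemann Hypothesis. Zero-free half-planes have now been announced for all Dedekind zeta functions [CT26, Liu26], and these can replace that hypothesis in such arguments (see [BS26]). This approach varies the characteristic, so it does not apply over finite fields.

The problem $\mathsf{HN}$ is the first member of a hierarchy. A *$w$-block sentence* has the form
$$Q_1x_1\,Q_2x_2\cdots Q_wx_w\ \varphi(x_1,\dots,x_w),$$
where the quantifiers alternate, each $x_j$ is a tuple of variables, and $\varphi$ is a Boolean combination of polynomial equations. Over $\mathbb R$, inequalities are allowed too. OpenAI [OAI26] placed two-block real sentences in $\mathsf{CH}$. Meiburg [Mei26] placed one-block real sentences in $\mathsf{BPP}^{\mathsf C_3\mathsf P}$ and $w$-block real sentences in $\mathsf C_{9w+17}\mathsf P$. These bounds carry over to $\mathbb C$.

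For Boolean variables, Toda's theorem [Tod91] shows that the level need not grow with $w$. Its known analogues over $\mathbb R$ and $\mathbb C$ [BZ10, Bas12] concern the Blum–Shub–Smale model and use an oracle for Betti numbers. We prove an analogue for Turing machines with ordinary counting oracles.

### 1.2 Our results

Our first result concerns positive characteristic.

**Theorem 1.1** (see Section 4). *Fix a prime $p$, and let $\mathbb F$ be a finite field of characteristic $p$ or a rational function field over one. For every constant $w$, the truth of $w$-block sentences over $\overline{\mathbb F}$ can be decided in $\mathsf P^{\mathsf C_2\mathsf P}$. If instead $p$ is given in binary as part of the input, the problem is in $\mathsf{BPP}^{\mathsf C_{w+1}\mathsf P}$.*

In particular, $\mathsf{HN}$ over all these fields is in $\mathsf{BPP}^{\mathsf C_2\mathsf P}\subseteq\mathsf C_3\mathsf P$. To our knowledge, this is the first explicit level for $\mathsf{HN}$ in positive characteristic. Our second result covers the remaining fields of [AGS26], together with the reals.

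**Theorem 1.2** (see Section 6). *There is an absolute constant $c_0$ such that, for every constant $w$, the truth of $w$-block sentences over $\mathbb R$ can be decided in $\mathsf C_{c_0}\mathsf P$. The same holds over $\overline{\mathbb F}$ when $\mathbb F$ is $\mathbb Q$, a number field, or a rational function field over one of these.*

Both theorems are unconditional. As in Toda's theorem, the exponent of the running time depends on $w$. We do not estimate $c_0$, and in characteristic zero we claim no improvement for $w=1$.

### 1.3 Proof overview

**Test sets.** Eliminating quantifier blocks one after another nests $w$ resultants, and each costs more levels. We eliminate quantifiers only in the analysis. We show that witnesses can be reached from a product of polynomially many projective lines by repeatedly cutting with a simple hypersurface and selecting a component, much as in the Stückrad–Vogel intersection algorithm. All points of this kind are captured by a single layer of generalized characteristic polynomials [Can90, Ier89]. So every quantifier can range over the roots of a polynomial whose construction has depth independent of $w$.

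**Positive characteristic.** We obtain the test points as limits of power series solutions of a homotopy, as in [AGS26]. Each quantifier becomes a generically weighted sum followed by a reciprocal, in the spirit of the Razborov–Smolensky treatment of OR gates. Nested sums in characteristic $p$ collapse to one. What remains is one long product and one coefficient extraction. Evaluating a norm in these two counting layers, using Newton circuits for the branches, also appears in [Mei26].

**Characteristic zero.** Here nested sums are not known to collapse. Instead we give each complex root a short name from which it can be approximated to exponentially many bits. The quantifiers become Boolean, and Toda's theorem applies. Derivatives are used to select real roots in [Mei26]. We use a complex version of Thom's lemma and tangent Graeffe iteration [MZ01]. Real witnesses need a separate argument. We pass to a continuous game using many infinitesimal scales, an idea related to [GV09], and then study its optimality conditions.

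### 1.4 Organization

Section 2 fixes conventions. Section 3 constructs the test sets, and Section 4 proves Theorem 1.1. Section 5 approximates roots, and Section 6 proves Theorem 1.2. Section 7 gives applications.

## 2 Preliminaries

Throughout, $w$ is constant. *Polynomial* means polynomial in the input length, with an exponent that may depend on $w$. *Exponential* means at most $2^{\mathrm{poly}}$. All such bounds below can be written down in polynomial time.

### 2.1 A normal form

We write $\mathbb F=\mathbb F_0(\tau_1,\dots,\tau_r)$, where $\mathbb F_0$ is specified by an irreducible polynomial over the prime field $\Bbbk$. This polynomial and $r\ge0$ may be part of the input. Input polynomials are given by division-free circuits, which includes the dense and sparse encodings.

A polynomial is *$s$-basic* if it is multilinear, involves at most three variables, and has coefficients in $\{0,\pm1,\tau_1,\dots,\tau_s\}$.

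**Lemma 2.1.** *A $w$-block sentence can be converted in polynomial time to a sentence $\psi_0$, equivalent to it or to its negation, where*
$$\psi_w=\bigwedge_i(f_i=0),\qquad \psi_{j-1}(x_1,\dots,x_{j-1})=\neg\exists x_j\,\psi_j(x_1,\dots,x_j).$$
*Each block has $n$ variables and each $f_i$ is $r$-basic. For real sentences, each $f_i$ is $0$-basic.*

*Proof.* Conjugate generators of $\mathbb F_0$ give equivalent sentences. So we may quantify the generator in the first block, subject to its minimal polynomial. Negate if necessary to make the last block existential, and add to that block variables for all gates. The equations $f\beta=0$ and $fz=1-\beta$ force $\beta$ to be the truth value of $f=0$. Over $\mathbb R$, if $z^4=f^2$, then $f\ge0$ is equivalent to $f=z^2$. Finally, arithmetize the connectives and pad the blocks. ∎

### 2.2 Counting classes

The following hold for every oracle $A$ and every fixed prime $p$.

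1. $\mathsf{PH}^A\subseteq\mathsf P^{\mathsf{PP}^A}$ [Tod91].
2. $\mathsf{Mod}_p\mathsf P^{\mathsf{Mod}_p\mathsf P^A}=\mathsf{Mod}_p\mathsf P^A$ [BG92].
3. $\#\mathsf P^{\mathsf{Mod}_p\mathsf P^A}\subseteq\mathsf{FP}^{\mathsf{PP}^A}$.

Fact 3 is Toda's modulus amplification. By Fact 2 and Fermat's little theorem, the indicator of an accepting path is congruent modulo $p$ to a $\mathsf{GapP}^A$ function. Applying $z\mapsto3z^2-2z^3$ a total of $\lceil\log_2m\rceil$ times makes the congruence hold modulo $p^m$. Now take $p^m$ larger than the number of paths and sum over them.

**Lemma 2.2.** *Let $F(x,y)\in\mathbb F_q$ be computable in $\mathsf{FP}^A$, where $y$ has polynomial length and $x$ specifies $\mathbb F_q$ and a generator $\gamma$ of $\mathbb F_q^\times$. Then $\sum_yF(x,y)$ and $\prod_yF(x,y)$ can be computed in polynomial time with $\#\mathsf P^A$ queries. In fixed characteristic $p$, the sum is in $\mathsf{FP}^{\mathsf{Mod}_p\mathsf P^A}$.*

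*Proof.* Each $\mathbb F_p$-coordinate of the sum is a $\#\mathsf P^A$ function reduced modulo $p$. For the product, one query detects a zero factor. A second sums the discrete logarithms: guess $y$ and $0\le i<q-1$, check that $\gamma^i=F(x,y)$, and accept on $i$ paths. ∎

## 3 Finite test sets

Let $\Omega$ be an algebraic closure of $\Bbbk(\tau_1,\tau_2,\dots)$, and let $\Omega_s\subset\Omega$ be the algebraic closure of $\Bbbk(\tau_1,\dots,\tau_s)$. A sentence has the same truth value in $\overline{\mathbb F}$ and in $\Omega$. We work in $X_N=(\mathbb P^1_\Omega)^N\supset\mathbb A^N$, so that coordinate projections are closed maps.

### 3.1 Varieties of small cost

An *$s$-basic hypersurface* in $X_N$ is the zero set of a nonzero form that involves at most three factors, is linear in each of them, and has coefficients in $\{0,\pm1,\tau_1,\dots,\tau_s\}$. Examples are $x_i=\infty$, $x_i=x_j$, and $x_i=\tau_s$. In each standard affine chart, such a hypersurface is defined by an $s$-basic polynomial.

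**Definition 3.1.** An *$s$-chain* is a sequence $X_N=Z_0\supsetneq Z_1\supsetneq\dots\supsetneq Z_\ell$ with $N\le s$, in which each $Z_i$ is an irreducible component of the intersection of $Z_{i-1}$ with an $s$-basic hypersurface. An irreducible variety has *cost at most $s$* if it is the image of the last member of an $s$-chain under projection onto some of the coordinates.

Such a variety is defined over $\Omega_s$, and its coordinate projections also have cost at most $s$. Each $X_n$ contains finitely many of them.

**Lemma 3.2.** *Let $Y$ and $Y'$ have cost at most $s$ and $s'$.*

1. *Every component of the intersection of $Y$ with any number of $s$-basic hypersurfaces has cost at most $s$.*
2. *The product $Y\times Y'$ has cost at most $s+s'$. If $Y$ and $Y'$ lie in the same space, so does every component of $Y\cap Y'$.*

*Proof.* For (1), it suffices to treat one hypersurface $H$. Write $Y=\pi(Z)$, where $Z$ ends a chain. Each component of $Y\cap H$ is the image of a component of $Z\cap\pi^{-1}H$, which either equals $Z$ or extends the chain. For (2), concatenate the two chains on disjoint sets of coordinates. Then cut $Y\times Y'$ by the equations of the diagonal and project. ∎

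In particular, if an affine set in at most $s$ variables is defined by $s$-basic polynomials, then the closure of each of its components has cost at most $s$.

### 3.2 Polynomials that capture the points of small cost

Let $d=5$ in characteristic two, and $d=4$ otherwise. For a sequence $g=(g_1,\dots,g_s)$ of $s$-basic polynomials in $y_1,\dots,y_s$, consider the system
$$y_i^d=1+\lambda\,(g_i(y)-e_i)\qquad(1\le i\le s).\tag{1}$$
Since $\deg g_i<d$, its coordinate ring is free of rank $D=d^s$ over $\Bbbk[\tau,\lambda,e]$. Let $C_g(z,\lambda,e)$ be the characteristic polynomial of multiplication by $y_1$.

Take the leading coefficient of $C_g$ in $\lambda$. Then take successively the lowest nonzero coefficient in $e_1,\dots,e_s$. This leaves a nonzero polynomial $P_g\in\Bbbk[\tau][z]$. Let $S(s)$ be the set of roots of all the $P_g$. There are $2^{O(s\log s)}$ choices of $g$.

**Lemma 3.3.** *There is an absolute constant $\kappa$ such that $S(s)$ contains every element of $\Omega$ of cost at most $s$, and every element of $S(s)$ has cost at most $\kappa s$.*

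*Proof.* Let $a\in\Omega$ have cost at most $s$. Pad its chain to $s$ coordinates, with $a$ appearing in the first. Cut by $y_i=0$ for nonconstant coordinates $y_i$ until the chain ends in a point $Z_s$. Choose a standard chart containing this point and using the usual coordinate $y_1$. Let $g_1,\dots,g_s$ define the hypersurfaces of the chain in that chart.

Every $y$ solves (1) when $e_i=g_i(y)+(1-y_i^d)/\lambda$. Substitute this into $C_g(y_1,\lambda,e)=0$ and take the top coefficient in $\lambda$. We get $A_0(y_1,g_1,\dots,g_s)=0$, where $A_0$ is the leading coefficient of $C_g$ in $\lambda$.

Let $A_i$ be the lowest nonzero coefficient of $A_{i-1}$ in $e_i$. Suppose that $A_{i-1}(y_1,g_i,\dots,g_s)$ vanishes on $Z_{i-1}$. As $g_i$ is nonzero on this irreducible variety, we may cancel powers of $g_i$ and then restrict to $Z_i$. Thus $A_i(y_1,g_{i+1},\dots,g_s)$ vanishes on $Z_i$. At $i=s$, this says $P_g(a)=0$.

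For the second claim, express (1) by basic equations in at most $\kappa s$ variables. The zero set of $C_g$ is the projection of their solution set. So each irreducible factor of $C_g$ defines a hypersurface whose closure has cost at most $\kappa s$.

This property survives each step in the definition of $P_g$. Indeed, an irreducible factor $H'$ of the lowest coefficient in $e_i$ divides $H|_{e_i=0}$ for some irreducible factor $H$ other than $e_i$. By dimension, $\{0\}\times\overline{V(H')}$ is a component of $\overline{V(H)}\cap\{e_i=0\}$, and Lemma 3.2 applies. The leading coefficient is treated in the same way, using $\lambda=\infty$. ∎

**Remark 3.4.** The proofs so far introduce no new $\tau_i$. They remain valid over $\mathbb C$ if only $0$-basic polynomials and hypersurfaces are allowed. We call this the *constant-free* version. In it, $P_g\in\mathbb Z[z]$.

### 3.3 Witnesses have small cost

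Call a subset of $X_N$ *$s$-simple* if it is a Boolean combination of varieties of cost at most $s$. The point of the next proof is that each drop in dimension adds to the cost, rather than multiplying it.

**Lemma 3.5.** *Let $n+m\le s$, let $\pi:X_{n+m}\to X_n$ be the projection, and let $E\subseteq X_{n+m}$ be $s$-simple. Put $\delta=s^2+4s$.*

1. *The set $\pi(E)$ is $6s^3$-simple.*
2. *If $a\in\pi(E)$ has cost at most $c$, where $c\ge s$, then some point of $E$ above $a$ has cost at most $c+\delta$.*

*Proof.* A component of an intersection of varieties of cost at most $s$ is reached from $X_{n+m}$ by at most $s$ intersections that lower the dimension. It therefore has cost at most $s^2+s$. Passing to disjunctive normal form, we may assume $E=Z\setminus B$, where $Z$ has cost at most $s^2+s$ and $B$ is a union of varieties of cost at most $s$.

Let $Y\subseteq X_n$ have cost at most $c\ge s$. We construct a proper closed subset $Y'\subset Y$, a union of varieties of cost at most $c+\delta$, such that $Y\setminus Y'$ is contained in $\pi(E)$ or disjoint from it.

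Consider the components $W$ of $Z\cap(Y\times X_m)$ that are not contained in $B$. They have cost at most $c+s^2+2s$. If none maps onto $Y$, let $Y'$ be the union of their images. Then $Y\setminus Y'$ misses $\pi(E)$.

Otherwise, choose $W$ with $\pi(W)=Y$, and let $c'\ge s$ bound its cost. If $\dim W>\dim Y$, then for some fibre coordinate $y_j$ the map $(\pi,y_j):W\to Y\times\mathbb P^1$ is dominant, hence surjective. So some component $W_1$ of $W\cap\{y_j=\tau_{c'+1}\}$ maps onto $Y$. It has codimension one in $W$ and cost at most $c'+1$.

If $W_1$ were contained in $B$, it would be a component of $W\cap B$ and so would be defined over $\Omega_{c'}$. This is impossible, since $y_j=\tau_{c'+1}$ on $W_1$. We may therefore replace $W$ by $W_1$.

After at most $m$ replacements we have $\dim W=\dim Y$, $\pi(W)=Y$, and $W\not\subseteq B$, with cost at most $c+s^2+3s$. Put $Y'=\pi(W\cap B)$. It has smaller dimension than $Y$, its components have cost at most $c+\delta$, and $Y\setminus Y'\subseteq\pi(E)$.

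By induction on dimension, $Y\cap\pi(E)$ is $(c+\delta\dim Y)$-simple. Taking $Y=X_n$ proves (1). For (2), take $Y=\{a\}$. The second case must occur, and the final $W$ is the required point. ∎

**Proposition 3.6.** *One can compute polynomially bounded $s_1,\dots,s_w$ with the following property, where $S_j=S(s_j)^n$. If $a\in S_1\times\dots\times S_{j-1}$ and $\psi_j(a,b)$ holds for some $b\in\Omega^n$, then it holds for some $b\in S_j$.*

*Proof.* The set defined by $\psi_w$ is $\max(wn,r)$-simple. Applying Lemma 3.5(1) at most $w$ times gives a polynomial $s$ such that every $\psi_j$ defines an $s$-simple set. By Lemmas 3.2 and 3.3, the tuple $a$ has cost at most $\kappa n\sum_{i<j}s_i$. By Lemmas 3.5(2) and 3.3, it suffices to take $s_j=s^2+5s+\kappa n\sum_{i<j}s_i$. ∎

## 4 Deciding sentences in positive characteristic

### 4.1 The homotopy

For block $j$, put $s=s_j$, $D_j=d^s$, and $b_j=(D_j+1)^s$. In (1), substitute
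$$\lambda=t^{b_j},\qquad e_i=t^{-(D_j+1)^{s-i}}.$$
For any extension of the total degree in $(\lambda,e)$ to an algebraic closure, the coordinates of a solution of (1) have degree at most one. This follows by examining the equation for a coordinate of largest degree. Hence $C_g$ has degree at most $D_j$ in each $e_i$, and after the substitution its leading coefficient in $t$ is $P_g$.

The substituted system is polynomial in $t$, and at $t=0$ it reads $y_i^d=1$. By Hensel's lemma, each tuple $\zeta$ of $d$th roots of unity is the constant term of a unique solution $\rho_{g,\zeta}$ over $\Bbbk(\zeta)[\tau][[t]]$. These are all $D_j$ solutions, and they are simple.

Fix an algebraic closure $\mathbb K$ of $\Omega(t)$ containing these solutions. Fix an extension $\deg:\mathbb K\to\mathbb Q\cup\{-\infty\}$ of the degree in $t$, that is, the negative of a valuation at $t=\infty$. An element of degree at most zero is *bounded*, and its residue in $\Omega$ is its *limit*. Every coordinate of $\rho_{g,\zeta}$ has degree at most $b_j$. Factoring $C_g$ and taking leading coefficients shows that the roots of $P_g$ are exactly the limits of those first coordinates of the $\rho_{g,\zeta}$ that are bounded.

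A *label* $\omega$ for block $j$ is an $n$-tuple of pairs $(g,\zeta)$. Let $\rho(\omega)\in\mathbb K^{ns_j}$ be the concatenation of its solutions, and let $x(\omega)\in\mathbb K^n$ list their first coordinates. Call $\omega$ bounded if $x(\omega)$ is. The limits of $x(\omega)$ for bounded labels form exactly $S_j$.

We adjoin indeterminates $u_{j,i}$ and $v_{j,i}$. The degree of a polynomial in them is the largest degree of its coefficients, and this extends to rational functions. Let $\operatorname{code}(\omega)$ be an integer encoding the $g$'s in $\omega$, and define
$$W_j(\omega)=v_{j,0}^{\operatorname{code}(\omega)}\prod_{i=1}^{ns_j}\ \sum_{\nu=0}^{d-1}\bigl(v_{j,i}\,\rho(\omega)_i\bigr)^\nu.$$
These weights prevent cancellation, even when many labels have the same limit.

**Lemma 4.1.** *Let $H=\max_jD_j^n\,ns_j\,d\,b_j$. If the elements $A_\omega$ do not involve the $v_{j,i}$, then $\deg\sum_\omega W_j(\omega)A_\omega$ is within $H$ of $\max_\omega\deg A_\omega$.*

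*Proof.* Fix the $g$'s. The corresponding coefficients of the sum are obtained from the vector $(A_\omega)$ by the square matrix $V=(\rho(\omega)^\nu)_{\nu,\omega}$, where $\nu\in\{0,\dots,d-1\}^{ns_j}$. It has order $D_j^n$ and entries of degree at most $ns_jdb_j$.

At $t=0$ it is a Fourier matrix, so $\det V\ne0$. The entries of $VV^{\mathsf T}$ are traces and lie in $\Bbbk[\tau,t]$, so $\deg\det V\ge0$. By Cramer's rule, both $V$ and $V^{-1}$ have entries of degree at most $H$. ∎

### 4.2 From quantifiers to degrees

Let $R=\prod_jD_j^n$ and $Q=(2H+1)R$. For labels $\omega_1,\dots,\omega_j$, define $T_j$ and $h_j$ by downward recursion:
$$
\begin{aligned}
T_w&=\sum_iv_{w+1,0}^{\,i}\,f_i\bigl(x(\omega_1),\dots,x(\omega_w)\bigr)^Q,\\
T_j&=\sum_\omega W_{j+1}(\omega)\,h_{j+1}(\omega_1,\dots,\omega_j,\omega)^{-Q}\qquad(j<w),\\
h_j&=u_{j,0}+\sum_{i=1}^nu_{j,i}\,x(\omega_j)_i+t^{H+1}T_j.
\end{aligned}
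$$
For $j=0$, omit the sum in $h_j$. Since $T_j$ does not involve the $u_{j,i}$,
$$\deg h_j=\max\bigl\{0,\ \max_i\deg x(\omega_j)_i,\ H+1+\deg T_j\bigr\}.\tag{2}$$

**Lemma 4.2.** *Suppose $\omega_1,\dots,\omega_{j-1}$ are bounded. If $\omega_j$ is bounded and $\psi_j$ holds at the limits, then $\deg h_j=0$. Otherwise $\deg h_j\ge1/R$. In particular, $\psi_0$ holds if and only if $\deg h_0=0$.*

*Proof.* One label from each block generates an extension of $\Omega(t)$ of degree at most $R$. Nonzero values of $\deg$ on this extension have absolute value at least $1/R$. Together with (2), this settles the case of unbounded $\omega_j$.

For bounded $\omega_j$, use downward induction. The sum $T_j$ is a weighted sum of $Q$th powers of the $f_i$ or of the $h_{j+1}^{-1}$. Each of these has degree zero or at most $-1/R$. Degree zero occurs exactly when $\psi_j$ is false at the limits. This is immediate for $j=w$, and follows from Proposition 3.6 and induction for $j<w$.

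If $\psi_j$ is false, Lemma 4.1 gives $\deg T_j\ge-H$, so $\deg h_j\ge1$. If it is true, then $\deg T_j\le H-Q/R=-H-1$, so $\deg h_j=0$. ∎

We next clear all denominators with one product.

**Lemma 4.3.** *The elements*
$$\Gamma=\prod_{j=1}^w\ \prod_{\omega_1,\dots,\omega_j}h_j(\omega_1,\dots,\omega_j)^{Q^j}\qquad\text{and}\qquad\Delta=h_0\Gamma$$
*are nonzero polynomials in $\Bbbk[\tau,u,v,t]$ of exponential degree. The sentence $\psi_0$ holds if and only if $\deg_t\Gamma=\deg_t\Delta$.*

*Proof.* Define $\Gamma_w=1$, $\Delta_j=h_j\Gamma_j$, and $\Gamma_j=\prod_\omega\Delta_{j+1}(\omega)^Q$, suppressing the earlier labels. Then $\Gamma=\Gamma_0$ and $\Delta=\Delta_0$. For $j<w$,
$$T_j\Gamma_j=\sum_\omega W_{j+1}(\omega)\,\Gamma_{j+1}(\omega)^Q\prod_{\omega'\ne\omega}\Delta_{j+1}(\omega')^Q.$$
By induction, $\Gamma_j$ and $\Delta_j$ are polynomials of exponential degree in $\tau,u,v,t$ and the coordinates of the solutions.

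These coordinates are integral over $\Bbbk[\tau,t]$ and separable over its fraction field. Galois automorphisms permute the solutions of each system, so they fix $\Gamma_0$ and $\Delta_0$. Since a polynomial ring is integrally closed, both are polynomials.

For any extension of the total degree in $(\tau,t)$, a solution coordinate for block $j$ has degree at most $b_j+1$. This gives the degree bound. The last claim is Lemma 4.2. ∎

### 4.3 The algorithm

*Proof of Theorem 1.1.* Let $L$ be an exponential power of two exceeding the degrees in Lemma 4.3. Construct a field $\mathbb F_q$ of characteristic $p$, with $d\mid q-1$ and $q$ a sufficiently large exponential. Use the oracle to find a generator of $\mathbb F_q^\times$.

Substitute random elements of $\mathbb F_q$ for $\tau,u,v$. With high probability, this preserves the degrees of $\Gamma$ and $\Delta$ in $t$. It also keeps nonzero all constant terms $h_j|_{t=0}$, which are known nonzero linear forms in the $u_{j,i}$. The definitions above now hold in $\mathbb F_q[[t]]$.

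We work modulo $t^L$ without performing any truncation. The reciprocal of a series $h$ with known constant term $h(0)\neq0$ is congruent to
$$h(0)^{-1}\sum_{i<L}\bigl(1-h/h(0)\bigr)^i,$$
which takes $O(\log L)$ operations on $h$. Applying this to the Jacobian determinant, $\log_2L$ Newton steps give a polynomial-size division-free circuit in $t$ that agrees with $\rho_{g,\zeta}$ modulo $t^L$.

Use these circuits, and the same formula for each $h_j^{-1}$, in the definitions. We obtain polynomials $\hat h_j,\hat\Gamma,\hat\Delta\in\mathbb F_q[t]$ that agree with $h_j,\Gamma,\Delta$ modulo $t^L$. Their degrees have an exponential bound independent of $q$. We take $q-1$ larger than this bound and than $L$.

Write $\Gamma=\sum_i\gamma_it^i$. For $\ell<L$ and $\xi\in\mathbb F_q$, orthogonality gives
$$\sum_{i=\ell}^{L-1}\gamma_i\xi^i=-\sum_{\theta\in\mathbb F_q^\times}\hat\Gamma(\theta)\sum_{i=\ell}^{L-1}(\xi/\theta)^i.\tag{3}$$
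The inner sum is computable in polynomial time. For random $\xi$, evaluating (3) tests with high probability whether $\deg_t\Gamma\ge\ell$. Binary search finds $\deg_t\Gamma$, and likewise $\deg_t\Delta$.

It remains to count oracle layers using Lemma 2.2. The value $\hat h_w(\theta)$ is computable in polynomial time, and each earlier $\hat h_j(\theta)$ takes one more sum. So $\hat h_j(\theta)$ is in $\mathsf{FP}^{\mathsf C_{w-j}\mathsf P}$. Both $\hat\Gamma(\theta)$ and $\hat\Delta(\theta)$ are then in $\mathsf{FP}^{\mathsf C_w\mathsf P}$, and (3) is in $\mathsf{FP}^{\mathsf C_{w+1}\mathsf P}$. This proves the claim for $p$ given in binary.

If $p$ is fixed, Fact 2 puts every $\hat h_j(\theta)$ in $\mathsf{FP}^{\mathsf{Mod}_p\mathsf P}$. Fact 3 then puts $\hat\Gamma(\theta)$ and $\hat\Delta(\theta)$ in $\mathsf{FP}^{\mathsf{PP}}$. Thus the randomized algorithm needs only an oracle in $\mathsf{Mod}_p\mathsf P^{\mathsf{PP}}$. By Fact 3 with $A=\mathsf{PP}$, its accepting random strings can be counted in $\mathsf{FP}^{\mathsf C_2\mathsf P}$. ∎

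## 5 Approximating complex roots in constant depth

An array of integers, indexed by strings of polynomial length, is *explicit* if its entries have exponential bit length and their signs and bits are decidable in a level of $\mathsf{CH}$ that is independent of $w$. A polynomial of exponential degree in polynomially many variables is explicit if its coefficients are.

We use the following results of [HAB02] and [AGS26, Section 6].

- Iterated sums and products of integer polynomials, comparisons, and resultants of two univariate polynomials over $\mathbb Z[v_1,v_2,v_3]$ have uniform constant-depth threshold circuits. So does selecting the first nonzero entry of an array.
- Applying such circuits to exponentially long explicit data costs a number of levels that depends only on their depth.
- The multivariate resultant of a polynomial-size dense system, with coefficients in a polynomial ring over $\mathbb Z$, is explicit.

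We handle Gaussian integers by treating $\mathrm i$ as a variable and reducing modulo $\mathrm i^2+1$ afterwards.

By the Poisson formula, the constant-free $C_g$ is, up to sign, the resultant of the homogenized system (1) and the form $zy_0-y_1$. So for polynomial $s$, the constant-free set $S(s)$ is the root set of the explicit polynomial $\prod_gP_g$.

We now show that such roots can be approximated. For polynomials of constant degree, root finding by threshold circuits is due to Jeřábek [Jeř12]. Our first lemma plays the role of Thom's lemma over $\mathbb C$.

**Lemma 5.1.** *Let $\alpha\ne\beta$ be roots of a nonzero $P\in\mathbb C[z]$. For some $k$, the values $a=P^{(k)}(\alpha)$ and $b=P^{(k)}(\beta)$ satisfy $a\ne b$ and $|a|\le4|a-b|$.*

*Proof.* Put $\delta=\beta-\alpha$ and choose $m$ maximizing $|P^{(m)}(\alpha)\delta^m|$. Since $P(\alpha)=0$, we have $m\ge1$. Let $k=m-1$ and $\mu=|P^{(m)}(\alpha)\delta|>0$. Maximality gives $|a|\le\mu$. Taylor's formula gives $|b-a|\ge\mu\bigl(1-\sum_{j\ge2}1/j!\bigr)>\mu/4$. ∎

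**Lemma 5.2.** *Suppose a real multilinear polynomial in $m$ variables has a coefficient of absolute value at least $\gamma$. Then its absolute value is at least $\gamma(4U)^{-m}$ at all but an $m/U$ fraction of $\{1,\dots,U\}^m$.*

*Proof.* Write it as $Au_m+B$. By induction, outside a fraction $(m-1)/U$ of the other coordinates, $\max(|A|,|B|)\ge\gamma'=\gamma(4U)^{1-m}$. If $|A|\ge\gamma'/(2U)$, at most one integer $u_m$ has $|Au_m+B|<|A|/2$. Otherwise, $|Au_m+B|\ge\gamma'/2$ for all $1\le u_m\le U$. ∎

**Proposition 5.3.** *Let $P\in\mathbb Z[z]$ be explicit and nonconstant, and let $B$ be exponential. There is an explicit array of Gaussian rationals, with an explicit set of marked entries, such that every marked entry is within $2^{-B}$ of a root and every root is within $2^{-B}$ of a marked entry.*

*Proof.* Scaling the roots by the leading coefficient, we may assume that $P$ is monic. Let $D$ be its degree. We first find a polynomial $W$ whose absolute values separate the distinct roots.

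For an exponential $E$, consider all polynomials
$$3\cdot2^E\bigl(P^{(k)}(z)-\lambda\bigr),\qquad\lambda=2^e\bigl(x+\tfrac13+\mathrm iy\bigr),$$
with integers $0\le k\le D$, $|e|\le E$, and $|x|,|y|\le25$. They have Gaussian integer coefficients. None vanishes at a root of $P$, because $\lambda$ is not an algebraic integer.

Given distinct roots $\alpha,\beta$, take $a,b$ from Lemma 5.1 and choose $e$ with $2^e\le|a-b|/3<2^{e+1}$. The number $a-b$ is a nonzero algebraic integer of degree at most $D^2$ whose conjugates are at most $2^{2^{\mathrm{poly}}}$ in absolute value. So $|e|\le E$ for a suitable $E$. Since $|a|<24\cdot2^e$, some $\lambda$ above satisfies $|a-\lambda|\le|a-b|/3$. Then $|b-\lambda|\ge2|a-\lambda|$.

Index these polynomials as $F_\sigma$, for $\sigma\in\{0,1\}^m$, padding with the constant $1$. For $u\in\{1,\dots,U\}^m$ with $U=mD^2$, put
$$W=\prod_\sigma F_\sigma^{\,u^\sigma},\qquad u^\sigma=\prod_lu_l^{\sigma_l}.$$
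The quantity $\log|W(\alpha)/W(\beta)|$ is multilinear in $u$ and has a coefficient of absolute value at least $\log2$. By Lemma 5.2 and a union bound, some $u$ makes its absolute value at least $\gamma=(4U)^{-m}/2$ for all distinct roots.

For this $u$, list the roots with multiplicity as $\alpha_1,\dots,\alpha_D$, in order of decreasing $|W|$. For an exponential $M$, compute the resultant
$$\operatorname{Res}_z\bigl(P,\ 1+vW^M(1+tz)\bigr)=\prod_{i=1}^D\bigl(1+vW(\alpha_i)^M(1+t\alpha_i)\bigr).$$
Let $a_j$ and $b_j$ be its coefficients of $v^j$ and $v^jt$. Each is a sum over the $j$-element subsets $J$ of $\{1,\dots,D\}$. The term for $J$ in $a_j$ is $\prod_{i\in J}W(\alpha_i)^M$, and in $b_j$ it has the extra factor $\sum_{i\in J}\alpha_i$.

Call $j$ a *break* if $j\in\{0,D\}$ or $\alpha_j\ne\alpha_{j+1}$. At a break, the term of $a_j$ for $\{1,\dots,j\}$ exceeds every other term by a factor of at least $\exp(\gamma M)$. Hence
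$$\frac{b_j}{a_j}=\alpha_1+\dots+\alpha_j+O\bigl(2^DD\max_i|\alpha_i|\exp(-\gamma M)\bigr).$$
So, for consecutive breaks $j'<j$, the number
$$z_{u,j',j}=\frac{b_j/a_j-b_{j'}/a_{j'}}{j-j'}$$
approximates $\alpha_j$. Any prescribed exponential number of bits is achieved by an exponential $M$.

Form this number for *all* $u$ and $j'<j$. Mark it if its denominators are nonzero and $|P(z_{u,j',j})|\le2^{-BD}$. Since $P$ is monic, a marked entry is within $2^{-B}$ of a root. For large enough $M$, the approximations found above are all marked and within $2^{-B}$ of their roots. The construction uses an absolute constant number of the permitted operations. ∎

Consider a polynomial given by a polynomial-size circuit with constants $0,\pm1,\frac12$. Its value at any tuple of roots of explicit polynomials has exponential degree and logarithmic height. By Liouville's inequality, this value is zero or has absolute value at least $2^{-2^{\mathrm{poly}}}$.

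For sufficiently large exponential $B$, each marked index therefore *names* a unique root. From names we can decide, in a level independent of $w$, whether a root is real and whether it lies in $[-1,1]$. We can also decide the sign of such a circuit at named real roots.

## 6 Deciding sentences over the reals

### 6.1 From sentences to continuous games

Let $\mathbb R_0$ be the field of real algebraic numbers. Let $\mathbb R_i$ be the real closure of $\mathbb R_{i-1}(\varepsilon_i)$, where $\varepsilon_i$ is positive and infinitesimal over $\mathbb R_{i-1}$.

**Lemma 6.1.** *Let $\theta$ be a real formula of polynomial size with $M$ free variables and a constant number of blocks. One can compute an exponential $E$ such that $\theta(\varepsilon_1,\dots,\varepsilon_M)$ holds in $\mathbb R_M$ if and only if $\theta$ holds at the rational point with coordinates $2^{-(E+2)(E+1)^{i-1}}$.*

*Proof.* By quantifier elimination [BPR06, Theorem 14.16], $\theta$ is equivalent to a Boolean combination of sign conditions on integer polynomials whose degrees and coefficient lengths are at most an exponential $E$. At both points, the sign of such a polynomial is that of the coefficient of the monomial $\varepsilon^\nu$ minimizing $\sum_i\nu_i(E+1)^{i-1}$. ∎

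These rationals have polynomial-size circuits using the constant $\frac12$. The second part of Theorem 1.2 thus reduces to the first. Apply Lemma 2.1, split each variable into real and imaginary parts, interpret $\tau_i$ as $\varepsilon_i$, and apply Lemma 6.1.

Now take a real sentence in the normal form of Lemma 2.1, and put $I=[-1,1]$. Replace each variable by a pair $(y,y')\in I^2$, standing for $y/y'$ if $y'\ne0$ and for $0$ otherwise. After renaming, every block ranges over $I^n$, and $\psi_w$ is a constant-depth Boolean formula in atoms $f=0$.

Let $M=2(n+1)^w$. The interval $\{1,\dots,M\}$ has *level* zero. Split each interval of level $j-1$ into $n+1$ equal intervals of level $j$, its *children*.

For an interval $J=\{i,i+1\}$ of level $w$, obtain $V_J$ from $\psi_w$ by replacing $f=0$ with $\varepsilon_{i+1}-f^2$, and replacing $\neg,\wedge,\vee$ with $-,\min,\max$. For an interval $J$ of lower level, put
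$$U_J(a,y)=\min_{J'\text{ a child of }J}V_{J'}(a,y),\qquad V_J(a)=-\max_{y\in I^n}U_J(a,y).$$
These functions are continuous and semialgebraic, so the maxima are attained. Let $V$ be the value at level zero.

**Lemma 6.2.** *Over $\mathbb R_M$, we have $V>0$ if and only if $\psi_0$ holds.*

*Proof.* For a tuple $a$ with entries in $I\subset\mathbb R_M$, let $\operatorname{st}_i(a)$ be its standard part in $\mathbb R_i$. For $i\le i'$, the map $\operatorname{st}_i$ is a weakly order-preserving surjection $\mathbb Q[\operatorname{st}_{i'}a]\to\mathbb Q[\operatorname{st}_ia]$. So the transcendence degree of $\operatorname{st}_i(a)$ is nondecreasing in $i$.

Call $a$ *stable on $J$* if this degree is constant for $i\in J$. In that case the surjections are isomorphisms. The tuples $\operatorname{st}_i(a)$, for $i\in J$, then satisfy the same sign conditions over $\mathbb Q$, and hence the same formulas.

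We prove by downward induction that if $a$ is stable on an interval $J$ of level $j$, then $V_J(a)$ is positive when $\psi_j$ holds at these tuples, and negative otherwise.

Let $J=\{i,i+1\}$ have level $w$. If $f$ vanishes at the standard parts, then $\operatorname{st}_{i+1}f(a)=0$, so $f(a)^2<\varepsilon_{i+1}$. Otherwise $\operatorname{st}_if(a)\ne0$, so $f(a)^2>\varepsilon_{i+1}$. This proves the base case.

Let $J$ have level $j-1$, and put $\hat a=\operatorname{st}_{\max J}(a)$. Suppose $\psi_j(\hat a,b)$ holds for some $b\in I^n$. We may take $b$ in the real closure of $\mathbb Q(\hat a)$. For $i\in J$, the transcendence degree of $\operatorname{st}_i(a,b)$ lies between those of $\operatorname{st}_i(a)$ and $(\hat a,b)$, which are equal. So $(a,b)$ is stable on $J$. By induction $U_J(a,b)>0$, and hence $V_J(a)<0$.

Suppose there is no such $b$. For any $y\in I^n$, the transcendence degree of $\operatorname{st}_i(a,y)$ increases at most $n$ times within $J$. So $(a,y)$ is stable on one of the $n+1$ children, where $\psi_j$ is false. Thus $U_J(a,y)<0$ for every $y$, and $V_J(a)>0$. ∎

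The condition $V>0$ is a polynomial-size formula in the $\varepsilon_i$ with a constant number of blocks. By Lemma 6.1, we may replace the $\varepsilon_i$ by rationals with small circuits. From now on, $U_J$ and $V_J$ are locally Lipschitz functions of real variables.

### 6.2 Optimal moves have small cost

We use the constant-free notion of cost from Remark 3.4. For a locally Lipschitz function $v$, let $\partial v(a)$ be its Clarke subdifferential [Cla83, Chapter 2]. It is the convex hull of the limits of gradients at points tending to $a$. It is locally bounded and has closed graph. Equivalently, it consists of the linear functionals dominated by the sublinear function
$$v^\circ(a;h)=\limsup_{a'\to a,\ t\downarrow0}\frac{v(a'+th)-v(a')}{t}.$$

We need one consequence. Let $\lambda$ be a linear functional on a subspace $L$.

> $(*)$ If $v(a+h)\le v(a)+\lambda(h)+o(|h|)$ for $h\in L$, then some element of $\partial v(a)$ restricts to $\lambda$ on $L$.

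Indeed, taking $a'=a-th$ shows $v^\circ(a;h)\ge\lambda(h)$ on $L$, and the Hahn–Banach theorem applies.

**Definition 6.3.** A *certificate of size $s$* for $v:\mathbb R^N\to\mathbb R$ is a finite collection of algebraic sets in $\mathbb C^s$, defined by $0$-basic polynomials and having distinguished coordinates $(a,z,\xi)$, such that:

1. $dz=\xi\cdot da$ in the function field of every irreducible subvariety of each set;
2. for every $a\in\mathbb R^N$ and $\xi\in\partial v(a)$, the triple $(a,v(a),\xi)$ extends to a point of one of the sets.

Condition 1 is an algebraic form of the conservative fields of [BP21].

**Lemma 6.4.** *Every $U_J$ and $V_J$ has a certificate of polynomial size.*

*Proof.* For a polynomial $f$ with a small circuit, use the equations $z=f(a)$ and $\xi=\nabla f(a)$, with auxiliary variables for the gates. Negation changes the signs of $z$ and $\xi$. Our functions are built by a constant number of layers of negations and operations
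$$v(a)=\max_i\ \max_{y\in I^n}v_i(a,y),$$
where $i$ ranges over a finite set and $n=0$ is allowed. It suffices to show that such an operation takes certificates of size $s$ to one of size $O(s^2)$.

Suppose $v$ is differentiable at $a$ with gradient $\xi$, and let $(i,y)$ attain the maximum. Apply $(*)$ to $v_i$, on the subspace in which $a$ varies together with those $y_l$ that satisfy $|y_l|<1$. We obtain $\eta$ such that
$$v_i(a,y)=v(a),\qquad(\xi,\eta)\in\partial v_i(a,y),\qquad\eta_l(1-y_l^2)=0\ \text{ for all }l.\tag{4}$$
By compactness, such $i,y,\eta$ also exist when $\xi$ is a limit of gradients. By Carathéodory's theorem, each element of $\partial v(a)$ is a convex combination of $N+1$ vectors satisfying (4).

Accordingly, choose any $N+1$ sets from the certificates of the $v_i$, allowing repetition. Take one point of each, with a common $a$ and $z$. Write $y^k$ and $(\xi^k,\eta^k)$ for the other distinguished coordinates of the $k$th point. Impose
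$$\eta^k_l\bigl(1-(y^k_l)^2\bigr)=0,\qquad\sum_k\mu_k=1,\qquad\xi=\sum_k\mu_k\xi^k.$$
This takes $O(s^2)$ variables, and the resulting sets satisfy condition 2. On an irreducible subvariety, each $\eta^k_l$ is zero or $y^k_l$ is constant. Hence $dz=\xi^k\cdot da$ for every $k$. Summing with the weights $\mu_k$ gives condition 1. ∎

**Lemma 6.5.** *Suppose $U:\mathbb R^{N+n}\to\mathbb R$ has a certificate of size $s$, and $a\in\mathbb R^N$ has cost at most $c$. Then $U(a,\cdot)$ has a maximizer on $I^n$ of cost at most $c+O(s)$.*

*Proof.* For $\ell\in\mathbb R^n$, call $y$ *$\ell$-optimal* if it maximizes $U(a,y)+\ell\cdot y$ on $I^n$. By $(*)$, some $(\xi,\eta)\in\partial U(a,y)$ then satisfies
$$(\eta_l+\ell_l)(1-y_l^2)=0\qquad\text{for all }l.$$
In each set of the certificate, fix $a$, adjoin variables $\ell$, and impose these equations. By Lemma 3.2, the closures of the resulting components have cost at most $c'=c+O(s)$.

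On each component, $dz=-\ell\cdot dy$, and so $\sum_ld\ell_l\wedge dy_l=0$. In characteristic zero this identity descends to the closure of its projection to $(\ell,y)$. The tangent spaces of that variety at general points are isotropic for a symplectic form on $\mathbb C^{2n}$, so its dimension is at most $n$.

This is the case $i=0$ of the following claim. There are finitely many varieties in $X_{2n}$, of cost at most $c'$ and dimension at most $n-i$, such that whenever $\ell_1=\dots=\ell_i=0$, one of them contains $(\ell,y)$ for some $\ell$-optimal $y$.

To pass from $i$ to $i+1$, discard the varieties contained in $\{\ell_{i+1}=0\}$. The others still serve all relevant $\ell$ with $\ell_{i+1}\ne0$. They also serve those with $\ell_{i+1}=0$, because they are closed, $I^n$ is compact, and limits of optimal points are optimal. Intersect them with $\{\ell_{i+1}=0\}$ and take components. This lowers the dimension and preserves the cost bound.

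At $i=n$, we obtain a point $(0,y)$ of cost at most $c'$ in which $y$ is a maximizer. ∎

### 6.3 The algorithm

*Proof of Theorem 1.2.* Let $s$ be a polynomial bounding the $O(\cdot)$ term in Lemma 6.5 for all the $U_J$. Put
$$s_j=s+\kappa n\sum_{i<j}s_i,\qquad S_j=\bigl(S(s_j)\cap I\bigr)^n.$$
By Lemmas 3.3 and 6.5, if $J$ has level $j-1$ and $a\in S_1\times\dots\times S_{j-1}$, then $U_J(a,\cdot)$ attains its maximum on $S_j$. By downward induction, restricting block $j$ to $S_j$ for every $j$ leaves $V$ unchanged.

By Section 5, the elements of these sets have names of polynomial length. The validity of a name and the signs of the polynomials $\varepsilon_i-f^2$ at named points are decidable with an oracle $A\in\mathsf C_k\mathsf P$, where $k$ is independent of $w$.

The condition $V>0$ is now a statement with $O(w)$ alternating quantifiers over names and intervals. It therefore lies in
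$$\mathsf{PH}^A\subseteq\mathsf P^{\mathsf{PP}^A}\subseteq\mathsf C_{k+2}\mathsf P.$$
By Section 6.1, this decides the input sentence. Take $c_0=k+2$. ∎

## 7 Applications

Let $\mathcal C$ denote $\mathsf P^{\mathsf C_2\mathsf P}$ in fixed positive characteristic and $\mathsf C_{c_0}\mathsf P$ in characteristic zero. The first corollary includes two applications from [AGS26].

**Corollary 7.1.** *The following problems over $\overline{\mathbb F}$ are in $\mathcal C$: radical ideal membership, deciding whether a tensor has rank at most a given number, surjectivity of a polynomial map, and equality of the images of two polynomial maps.*

*Proof.* The first two are expressed by one-block sentences of polynomial size, and the last two by two-block sentences. ∎

**Corollary 7.2.** *For every constant $w$, the dimension of a set $E\subseteq\overline{\mathbb F}^{\,n}$ defined by a $w$-block formula can be computed in $\mathsf{FP}^{\mathcal C}$.*

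*Proof.* Adjoin fresh transcendentals $\tau'_1,\dots,\tau'_m$. We have $\dim E\ge m$ exactly when the projection of $E$ to some $m$ coordinates is dense. This is equivalent to the sentence $\exists x\in E\ \bigwedge_i\bigvee_j(x_j=\tau'_i)$ over the enlarged field, which has at most $w+1$ blocks. ∎

Whether $\mathsf{HN}$ in positive characteristic lies in $\mathsf P^{\mathsf{PP}}$, or even in $\mathsf{AM}$, remains open.
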